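\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\defi}{\textsf}
\DeclareMathOperator{\im}{Im}
\def\phi{\varphi}

\begin{document}

\title{On the triangles that tile a regular polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A triangle tiles a polygon if the polygon can be cut into finitely many triangles similar to it. Laczkovich and Szegedy determined the triangles that tile the square. The same problem has been open for every other regular polygon, including the equilateral triangle. We solve it for all regular polygons. Apart from one right triangle for each $N$ and ten sporadic cases in all, a triangle tiles the regular $N$-gon if and only if it has an angle $2\pi/N$ or $\pi-2\pi/N$ between two sides whose ratio is a totally positive algebraic number.
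\end{abstract}

\maketitle

Dissections into similar pieces have had an arithmetic side since Dehn \cite{Dehn} proved that a rectangle made of squares has commensurable sides. We say that a triangle $T$ \defi{tiles} a polygon $P$ if $P$ is a union of finitely many triangles similar to $T$ with disjoint interiors. Mirror images are allowed, and the pieces need not meet edge to edge. Let $R_N$ be the regular $N$-gon. Its radii cut it into $N$ isosceles triangles, and halving these gives $2N$ right triangles. Which other triangles tile $R_N$?

For the square the answer is known. Call a real algebraic number \defi{totally positive} if all of its real conjugates are positive; it may have nonreal conjugates too. By applying field embeddings to tilings, Laczkovich \cite{L1} showed that exactly three non-right triangles tile the square, and that a right triangle can do so only if the ratio of its legs is totally positive. Szegedy \cite{Sz} proved that this last condition is sufficient.

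For $N\neq4$, infinitely many triangles tile $R_N$ \cite{L2}, and only one of them is a right triangle \cite{LV}. For $N\geq25$ with $N\ne30,42$, Laczkovich \cite{L3} reduced the triangles whose angles are rational multiples of $\pi$ to three candidates. Two are the triangles above. He left open whether the third, with angles $\pi/N,\pi/N,\pi-2\pi/N$, tiles $R_N$ in general; tilings were known for a few small $N$. He also pointed out \cite[\S1.2]{L3} that the square was the only polygon whose tiling triangles had been listed, the problem being open even for the equilateral triangle.

Our main result gives the list for every regular polygon.

\begin{thm*}
Let $N\geq3$. A triangle $T$ tiles $R_N$ if and only if at least one of the following holds.
\begin{enumerate}[\rm(a)]
\item $T$ has an angle $2\pi/N$ or $\pi-2\pi/N$, and the ratio of the two sides enclosing it is a totally positive algebraic number.
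\item $T$ is a right triangle with an angle $\pi/N$.
\item $N$ and the proportions of the angles of $T$ appear in the following table.
\end{enumerate}
\[
\begin{array}{c|c||c|c||c|c}
N&\text{angles}&N&\text{angles}&N&\text{angles}\\ \hline
4&1:2:5&9&5:6:7&20&3:8:9\\
4&1:3:8&12&3:4:5&24&5:8:11\\
4&3:4:5&14&3:5:6&30&3:5:7\\
&&18&2:3:4&&
\end{array}
\]
\end{thm*}

For example, the triangles that tile the equilateral triangle are exactly those with an angle of $60^\circ$ or $120^\circ$ between sides of totally positive ratio. Taking the ratio in (a) to be $1$ shows that Laczkovich's third candidate tiles $R_N$ for every $N$.

The theorem also decides the four test cases in \cite[\S1.3]{L3}, each of which satisfies both of the necessary conditions found there. The triangles $1:3:6$, $1:2:7$ and $3:5:7$ tile $R_5$, $R_{10}$ and $R_{30}$ respectively, but $5:6:10$ does not tile $R_{42}$. So those two conditions are not sufficient.

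Both directions of the proof use Galois conjugation. An embedding with $e^{2\pi i/N}\mapsto e^{2\pi ik/N}$ turns $R_N$ into a star polygon and multiplies rational angles by $k$. Section 1 recalls this method of Laczkovich and states the results that we take from \cite{L3}. Section 2 adds a new obstruction, an inequality of Riemann--Hurwitz type, and section 3 deduces that the list is complete. In section 4 we show that suitable trapezoids can be tiled as soon as all their conjugates are convex and equally oriented; this extends Szegedy's theorem and yields the family (a). In sections 5 and 6 we obtain the sporadic tilings by growing a polygon under all embeddings at once. Every finite computation below can be checked by hand.

\section{Background and notation}

In this section, we fix notation and describe conjugate tilings, following Laczkovich \cite{L1,L3}.

From now on \emph{angles are measured in units of $\pi$}. Put
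\[ \theta=2/N,\qquad \delta=1-\theta,\qquad \zeta=e^{2\pi i/N},\qquad L=\operatorname{lcm}(2,N). \]
We take $R_N$ to have vertices $\zeta^j$; its angles equal $\delta$. We take $T$ to have vertices $0,1,\tau$ with $\im\tau>0$, and angles $\alpha,\beta,\gamma$ at these points. Then $\alpha+\beta+\gamma=1$ and
\begin{equation}\label{eq:tau}
\tau/\bar\tau=e^{2\pi i\alpha},\qquad (1-\bar\tau)/(1-\tau)=e^{2\pi i\beta}.
\end{equation}
A \defi{tile} is a triangle similar to $T$, with its angles labelled $\alpha,\beta,\gamma$.

Suppose that $R_N$ is cut into $n$ tiles. A vertex of the tiling has \defi{type} $(p,q,r)$ if $p$ angles $\alpha$, $q$ angles $\beta$ and $r$ angles $\gamma$ meet there. The vertices of $R_N$ are the \defi{corners}, and the other vertices are \defi{ordinary}. The sum
\[ s=p\alpha+q\beta+r\gamma \]
equals $\delta$ at a corner, and $1$ or $2$ at an ordinary vertex. Each of $p,q,r$ sums to $n$ over all vertices.

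\begin{lem}\label{lem:conj}
Let $E=\Q(\tau,\bar\tau,\zeta)$, and let $\sigma\colon E\to\C$ be an embedding that commutes with complex conjugation. There is an injective map $z\mapsto z^\sigma$ from the vertices of the tiling to $\C$ that takes $\zeta^j$ to $\sigma(\zeta)^j$ and takes each tile to a triangle similar to $(0,1,\sigma(\tau))$. Moreover, $\im\sigma(\tau)$ and $\im\sigma(\zeta)$ have the same sign.
\end{lem}

\begin{proof}
A basis of $\R$ over $E\cap\R$ is a basis of $\C$ over $E$. So we can write each vertex as $z=\sum z_j\omega_j$ with $z_j\in E$, where $\omega_0=1,\omega_1,\dots,\omega_m$ are real and linearly independent over $E$. Choose real numbers $\omega_0'=1,\omega_1',\dots,\omega_m'$ linearly independent over $\sigma(E)$, and put $z^\sigma=\sum\sigma(z_j)\omega_j'$. This map is injective, and it carries $E$-linear relations among the $z$ and $\bar z$ to the conjugate relations.

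The vertices of a tile satisfy $z''-z=\tau(z'-z)$ or $z''-z=\bar\tau(z'-z)$. So the image of the tile has the stated shape, and its orientation is multiplied by the sign of $\im\sigma(\tau)$.

Passing from the sides of $R_N$ through adjacent tiles, we see that every side vector $u$ of a tile has $u/\bar u\in E$. Hence the vertices on the line through such a side remain collinear. The identity of $1$-chains expressing $\partial R_N$ as the sum of the boundaries of the tiles holds line by line, so it is preserved. The image of $\partial R_N$ is the sum of the boundaries of the triangles $(0,\sigma(\zeta)^j,\sigma(\zeta)^{j+1})$. Comparing signed areas gives the last assertion.
\end{proof}

\begin{cor}\label{cor:ratio}
If $T$ tiles $R_N$ and has an angle $\theta$ or $\delta$, then the ratio $\xi$ of the sides enclosing this angle is a totally positive algebraic number.
\end{cor}

\begin{proof}
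We may take $\tau=\xi\zeta$ or $\tau=-\xi\bar\zeta$, so that $E=\Q(\xi,\zeta)$. If the conclusion fails, some embedding $\Q(\xi)\to\R$ makes $\xi$ negative. Any extension $\sigma$ to $E$ commutes with complex conjugation, and $\im\sigma(\tau)=\sigma(\xi)\im\sigma(\zeta)$ contradicts the lemma.
\end{proof}

We call $T$ \defi{rational} if $\alpha,\beta,\gamma\in\Q$. In this case, an integer $k$ is \defi{admissible} if it is prime to $2N$ and to the denominators of the angles, and its least positive residue $k_0$ modulo $N$ is less than $N/2$. Write $x_k$ for the fractional part of $kx$ when $x=\alpha,\beta,\gamma$, and put
\[ s_k=p\alpha_k+q\beta_k+r\gamma_k. \]
By \eqref{eq:tau}, the field $E$ is cyclotomic. Let $\sigma_k$ be the automorphism that raises roots of unity to the $k$th power. By Lemma \ref{lem:conj} and \eqref{eq:tau}, for admissible $k$ it takes each tile to a triangle with angles $\alpha_k,\beta_k,\gamma_k$.

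\begin{thm}[{Laczkovich \cite[Lemma 1.10, Theorems 1.2 and 1.1]{L3}}]\label{thm:L}
Suppose given a tiling of $R_N$ by a rational triangle $T$.
\begin{enumerate}[\rm(a)]
\item For admissible $k$ we have $\alpha_k+\beta_k+\gamma_k=1$, and $s_k=1-2k_0/N$ at each corner.
\item If $N\neq6$, at most two tiles meet at each corner.
\item If $N\geq25$ and $N\neq30,42$, then the angles of $T$ are $(\delta/2,\delta/2,\theta)$, $(\delta/2,1/N,1/2)$ or $(\delta,1/N,1/N)$ in some order.
\end{enumerate}
\end{thm}

\section{Ramification}

In this section, we fix a tiling of $R_N$ by a rational triangle and an admissible integer $k$. The conjugate of $R_N$ is a star that winds $k_0$ times around its center, so it has room for only $k_0-1$ branch points. We make this precise by counting sign changes, as in Cauchy's proof of the rigidity of convex polyhedra.

\begin{thm}\label{thm:ram}
Summing over the ordinary vertices, we have
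\begin{equation}\label{eq:ram}
\sum\bigl(\lceil s_k/2\rceil-1\bigr)\leq k_0-1.
\end{equation}
\end{thm}

\begin{proof}
Draw a plane multigraph on the vertices of the tiling as follows. Inside each tile draw a curvilinear triangle joining its three vertices, and outside $R_N$ join consecutive corners by arcs. Suppose that there are $v$ ordinary vertices, $e$ edges and $f$ faces. Euler's formula gives $e\leq N+v+f-2$.

Give each vertex $z$ the height $\ell(z^{\sigma_k})$, where $\ell\colon\C\to\R$ is a real linear form chosen so that the heights are distinct. The graph has $2e$ \emph{wedges}, each formed by two consecutive edges at a vertex $z$. Call a wedge \emph{crossing} if one of its edges goes up from $z$ and the other goes down, and \emph{extreme} otherwise. The number of crossing wedges at any vertex is even.

Every face has at least two extreme wedges. The outer face has exactly $2k_0$, because the sides of the star turn monotonically through a total angle $2k_0$, by less than $1$ at each step. Its remaining $N-2k_0$ wedges are crossing, so at least $2(N-2k_0)$ crossing wedges lie at corners.

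Now let $z$ be an ordinary vertex. The wedge of a curvilinear triangle at $z$ is crossing exactly when the level line of $\ell$ through $z^{\sigma_k}$ enters the conjugate tile. Consecutive tiles at $z$ have sides on a common line, and so do their conjugates. These conjugate lines turn monotonically through the total angle $s_k$, which is an integer, so they pass the level direction $s_k$ times. Hence there are at least $2\lceil s_k/2\rceil$ crossing wedges at $z$.

Altogether,
\[ 2e\geq 2(f-1)+2k_0+2(N-2k_0)+2\sum\lceil s_k/2\rceil. \]
Comparing this with Euler's formula gives \eqref{eq:ram}.
\end{proof}

\begin{cor}\label{cor:parity}
The number of ordinary vertices with $s=2$ and $s_k$ odd is at most the number with $s=1$ and $s_k$ even.
\end{cor}

\begin{proof}
By Theorem \ref{thm:L}(a), the sums of $s$ and $s_k$ over the ordinary vertices are $n-N+2$ and $n-N+2k_0$. So \eqref{eq:ram} says that
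\[ \sum\bigl(2\lceil s_k/2\rceil-s_k+s-2\bigr)\leq0. \]
The summand is $1$ at vertices of the first kind, $-1$ at those of the second kind, and $0$ elsewhere.
\end{proof}

\section{Completeness of the list}

In this section, we prove the ``only if'' part of the main theorem. By Corollary \ref{cor:ratio}, we may assume throughout that \emph{$T$ tiles $R_N$, has no angle $\theta$ or $\delta$, and is not the right triangle with an angle $1/N$}. We fix a tiling.

The first lemma is close to \cite[\S1.2]{L3}.

\begin{lem}
The triangle $T$ is rational.
\end{lem}

\begin{proof}
Otherwise there is a $\Q$-linear map $\lambda\colon\R\to\Q$ that kills $1$ but not all three angles. We have $\lambda(\alpha)+\lambda(\beta)+\lambda(\gamma)=0$, and $(p-r)\lambda(\alpha)+(q-r)\lambda(\beta)=0$ at every vertex.

Suppose first that $\lambda$ kills an angle, say $\gamma$. Then $p=q$ at every vertex. Put $\eta=\min(\gamma,1-\gamma)$. At each vertex $s=i\eta+j(1-\eta)$, where $i,j$ are $p,r$ in a fixed order, and $\sum i=\sum j$. If $j>0$ at a corner, then $\delta=1-\eta$, which is excluded. So $i>j$ at the corners, and $j>i$ at some ordinary vertex. There $(j-i)(1-\eta)\in\{1,2\}$, so $\eta$ is $1/2$ or $1/3$. Since $\delta$ is a multiple of $\eta$, we again get $\gamma\in\{\theta,\delta\}$.

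So we may assume that $\lambda(\alpha)$ and $\lambda(\beta)$ are positive. Then there are coprime positive integers $u,w$ such that each vertex has $(p-r,q-r)=j(u,-w)$ for some $j\in\Z$, and $\sum j=0$. Thus $s=r+j\omega$ with $\omega=u\alpha-w\beta$. Exchanging $\alpha$ and $\beta$ if necessary, we have $\omega\geq0$. At a corner $0<s<1$, so $\omega>0$ and $j<0$. Hence some vertex has $j>0$, and there $r\geq jw\geq1$. Since $s\in\{1,2\}$ at that vertex, we get $r=j=\omega=1$. But then $\delta$ is an integer.
\end{proof}

\begin{lem}\label{lem:shift}
Let $x\in\Q$, let $m$ be the least common multiple of $L$ and the denominator of $x$, and let $\ell$ be a prime dividing $m/L$. The units $k\equiv1\pmod L$ modulo $m$ split into classes, on each of which $kx$ runs once through a coset of $\frac1\ell\Z/\Z$ with at most one point omitted. No point is omitted if $\ell\mid L$.
\end{lem}

\begin{proof}
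Take the cosets of the group of units of the form $1+jm/\ell$. The integer $mx$ is prime to $\ell$. At most one $j$ modulo $\ell$ gives a nonunit, and none does if $\ell\mid L$.
\end{proof}

\begin{lem}\label{lem:corner}
After renaming the angles, the following holds. If $N\neq6$, then $\alpha=1/2-1/N$ and all corners have type $(2,0,0)$. If $N=6$, then $\alpha=1/6$ and all corners have type $(4,0,0)$.
\end{lem}

\begin{proof}
A corner with one tile gives an angle $\delta$. If two differently labelled angles sum to $\delta$, the third is $\theta$. Together with Theorem \ref{thm:L}(b), this settles the case $N\neq6$.

Let $N=6$. Now $\delta/2=\theta$, so each corner has at least three tiles. Average the equation $s_k=2/3$ at a corner over $k\equiv1\pmod6$. By Lemma \ref{lem:shift}, if $x\notin\frac16\Z$ then the mean of $x_k$ exceeds $1/4$: it exceeds $(\ell-1)/(2\ell)$ if $\ell=2,3$, and it is at least $(\ell-2)/(2\ell)$ if $\ell\geq5$. If one tile has such an angle at the corner, then two do, and the mean of $s_k$ exceeds $1/4+1/4+1/6=2/3$. So all angles at the corner lie in $\frac16\Z$. None equals $1/3$, so there are four, each equal to $1/6$. Only one label has this value, as $T$ has no angle $2/3$.
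\end{proof}

In both cases $\alpha<1/2$, $\alpha\neq1/3$ and $L\alpha\in\Z$. For the rest of this section, ``vertex'' means ordinary vertex. Summing over these, we have
\begin{equation}\label{eq:sums}
\sum q=\sum r=n,\qquad \sum s=n-N+2,\qquad \sum p\leq n-2N.
\end{equation}
A vertex with $q=r$ has $(q-p)(1-\alpha)=s-p$. This cannot equal $1$ or $2$, since $1/2<1-\alpha<1$ and $\alpha\neq1/3$. Therefore
\begin{equation}\label{eq:excess}
\sum_{q\neq r}(s-p)>0.
\end{equation}
In particular, there are vertices with $q>r$ and vertices with $q<r$.

\begin{lem}\label{lem:big}
If $L\beta\notin\Z$, then up to exchanging $\beta$ and $\gamma$, either $N=4$ and $(\alpha,\beta,\gamma)$ is $(2,1,5)/8$, $(3,4,5)/12$ or $(3,1,8)/12$, or $N=10$ and it is $(6,2,7)/15$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:shift}, there is an admissible $k\equiv1\pmod L$ with $\beta_k\neq\beta$. We have $\alpha_k=\alpha$, so $s_k-s=(q-r)(\beta_k-\beta)$. By Theorem \ref{thm:ram}, $s_k\in\{1,2\}$. Hence every vertex with $q\neq r$ satisfies
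\[ (q-r)(\beta_k-\beta)=3-2s. \]
So $\beta_k$ is the same for all such $k$, and $|\beta_k-\beta|=1/e$ for an integer $e$. Lemma \ref{lem:shift} now gives $e\in\{2,3\}$.

Name the angles so that $\beta_k=\beta+1/e$. A vertex with $q\neq r$ has either $q-r=e$ and $s=1$, or $r-q=e$, $s=2$ and $s_k=1$. The two kinds are equally numerous by \eqref{eq:sums}. By \eqref{eq:excess} we can choose one of each kind whose first coordinates satisfy $p+p'\leq2$. The equations $s=1$ at the first and $s_k=1$ at the second give
\[ e\beta\in\{1-p\alpha,\ \alpha\},\qquad e\gamma_k\in\{1-p'\alpha,\ \alpha\}. \]
On the other hand, $e\beta+e\gamma_k=e-1-e\alpha$.

If both first alternatives hold, then $e-3=(e-p-p')\alpha$, which is impossible. If exactly one holds, then $e-2=(e+1-j)\alpha$ for some $j\in\{0,1,2\}$. This forces $e=3$ and $\alpha=1/4$, with $\beta=1/3$ or $1/12$. If neither holds, then $\alpha=(e-1)/(e+2)$ and $\beta=\alpha/e$, which gives the other two triples.
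\end{proof}

\begin{lem}\label{lem:small}
If $L\beta\in\Z$, then $T$ is one of the seven sporadic triangles with $N\geq9$, or else, up to exchanging $\beta$ and $\gamma$, the pair $N,(\alpha,\beta,\gamma)$ is one of
\[
\begin{array}{lll}
7,\ (5,1,8)/14;& 15,\ (13,8,9)/30;& 20,\ (9,4,7)/20;\\
21,\ (19,11,12)/42;& 24,\ (11,6,7)/24;& 30,\ (14,7,9)/30;\\
30,\ (14,5,11)/30;& 42,\ (10,5,6)/21;& 42,\ (10,2,9)/21.
\end{array}
\]
\end{lem}

\begin{proof}
For $N\leq6$, every triangle with angles in $\frac1L\Z$ and the prescribed $\alpha$ is excluded by our standing assumption. So by Theorem \ref{thm:L}(c), we have $7\leq N\leq24$ or $N=30,42$. Put $\eps=1/N$. Since admissible $k$ are odd, $\alpha_k=1/2-k_0\eps$, and so
\begin{equation}\label{eq:test}
\gamma_k<\beta_k+\gamma_k=1/2+k_0\eps.
\end{equation}
If $\beta=\gamma=1/4+\eps/2$, then $N\equiv2\pmod4$, and \eqref{eq:test} forces $k\equiv1\pmod 4$ for both $k=N/2-2$ and $k=N/2-4$. This is impossible. So we may assume that $\beta<\gamma$, that is,
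\[ 1/4+\eps/2<\gamma<1/2+\eps. \]
Our standing assumption also gives $\gamma\neq1/2$ and $\gamma\neq\alpha$.

Take a vertex with $r>q$. Subtract $\min(p,q)\cdot(1,1,1)$ from its type, and double the result if its sum is $1$. We obtain a solution of $p\alpha+q\beta+r\gamma=2$ with $r>q$ and $pq=0$, and this determines $\gamma$. The table lists all solutions compatible with the restrictions on $\gamma$, and for each one the values of $N$ for which these restrictions hold and $L\gamma\in\Z$. A subscript is a value of $k_0$ that violates \eqref{eq:test}.
\[
\begin{array}{c|c|l}
(p,q,r)&\gamma&N\\ \hline
(0,0,5)&2/5&15_2,\ 20,\ 30_7\\
(0,0,6)&1/3&9,\ 12,\ 15_2,\ 18,\ 21_2,\ 24,\ 30,\ 42_5\\
(0,0,7)&2/7&21,\ 42\\
(1,0,3)&1/2+\eps/3&\text{none}\\
(1,0,4)&3/8+\eps/4&18_5,\ 42_5\\
(1,0,5)&3/10+\eps/5&11_3,\ 16_3,\ 21_4\\
(2,0,3)&1/3+2\eps/3&7_2,\ 13_2,\ 16_5,\ 19_2,\ 22_5\\
(3,0,2)&1/4+3\eps/2&14,\ 18,\ 22_3,\ 30,\ 42\\
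(4,0,1)&4\eps&7,\ 9_2,\ 11_2,\ 12,\ 13_3\\
(0,1,4)&1/2-\eps/3&\text{none}\\
(0,1,5)&3/8-\eps/4&14,\ 22_5,\ 30\\
(0,1,6)&3/10-\eps/5&19_3,\ 24\\
(0,2,5)&1/3-2\eps/3&17_3,\ 20_3,\ 23_3\\
(0,3,4)&1/2-3\eps&15,\ 16_3,\ 17_3,\ 18,\ 19_4,\ 20,\ 21_4,\ 22_5,\ 23_4,\ 24_5,\ 30_7,\ 42
\end{array}
\]
The entries without a subscript give the sixteen cases in the statement.
\end{proof}

\begin{proof}[Proof of the main theorem, ``only if'']
We must exclude the nine triples displayed in Lemma \ref{lem:small} and the triple with $N=10$ in Lemma \ref{lem:big}. In each case one lists the nonnegative solutions of $p\alpha+q\beta+r\gamma\in\{1,2\}$.

In four cases, the following linear form is nonnegative on every solution.
\[
\begin{array}{c|c||c|c}
(5,1,8)/14&p+3q-4r&(19,11,12)/42&p-q\\
(13,8,9)/30&p-4q+3r&(14,7,9)/30&2p+q-3r
\end{array}
\]
The form is positive at the corners. But its coefficients sum to zero, so its total over the corners and the ordinary vertices is zero, a contradiction.

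In each of the other six cases, there is just one solution with $s=1$ besides $(1,1,1)$, and just one solution with $r>s$. The latter has $s=2$, and it occurs in the tiling by \eqref{eq:sums}. The table gives both, with the value of $s_k$ as a subscript.
\[
\begin{array}{c|c|c|c|c|c}
N&(\alpha,\beta,\gamma)&k&(\alpha_k,\beta_k,\gamma_k)&s=1&r>s\\ \hline
10&(6,2,7)/15&13&(3,11,1)/15&(0,4,1)_3&(0,1,4)_1\\
24&(11,6,7)/24&5&(7,6,11)/24&(0,4,0)_1&(0,1,6)_3\\
30&(14,5,11)/30&7&(8,5,17)/30&(0,6,0)_1&(0,1,5)_3\\
42&(10,5,6)/21&5&(8,4,9)/21&(0,3,1)_1&(0,0,7)_3\\
42&(10,2,9)/21&11&(5,1,15)/21&(0,6,1)_1&(0,3,4)_3\\
20&(9,4,7)/20&7&(3,8,9)/20&(0,5,0)_2&(0,3,4)_3
\end{array}
\]
The first five rows contradict Corollary \ref{cor:parity} at once. In the last row, the remaining solutions are $(4,1,0)$ and the sums of two solutions with $s=1$. Since $\sum(r-p)=40$, at least ten vertices have type $(0,3,4)$. The form $4q-p-3r$ is nonnegative on all solutions and sums to $40$, so at most two vertices have type $(0,5,0)$. This also contradicts Corollary \ref{cor:parity}.
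\end{proof}

\section{Trapezoids}

We now turn to the construction of tilings. Put $K=\Q(\tau,\bar\tau)$ and
\[ F=K\cap\R=\Q(|\tau|^2,|1-\tau|^2). \]
Until further notice, \emph{we assume that $K$ is a number field containing $\zeta$}. Then $K$ has no real embedding. So each real embedding of $F$ has exactly one extension $\sigma\colon K\to\C$ with $\im\sigma(\tau)>0$, and this extension commutes with complex conjugation. Let $\Sigma$ be the set of these extensions; it contains the identity. By weak approximation, $K$ is dense in $\C^\Sigma$ and $F$ is dense in $\R^\Sigma$.

\begin{prop}\label{prop:par}
Let $x\in\{\alpha,\beta,\gamma\}$, and let $m\in F$ be totally positive. Then $T$ tiles the parallelogram with an angle $x$, height $\im\tau$ and base $m$.
\end{prop}

\begin{proof}
Let $M_x$ be the set of positive $m\in F$ for which this parallelogram can be tiled. Placing parallelograms side by side, or stacking and rescaling them, shows that $M_x$ is closed under addition and under multiplication by positive rationals.

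Let $\lambda_x$ be the squared length of the side of $T$ opposite $x$, so that $\lambda_\gamma=1$ and $F=\Q(\lambda_\alpha,\lambda_\beta)$. If a tile stands on the side opposite $x$ and has height $\im\tau$, then its base is $\lambda_x$. For any ordering $x,y,z$ of the three angles,
\[ \lambda_y\in M_x,\qquad M_x+\lambda_z\subseteq M_y,\qquad m\in M_x\ \Rightarrow\ \iota_x(m):=\lambda_y\lambda_z/m\in M_x. \]
For the first statement, join two tiles. For the second, attach a tile with base angles $x,y$ to each end of the parallelogram, one upright and one inverted. For the third, stand the parallelogram on its other side and rescale.

By the second statement and rational scaling, the three sets $M_x$ have the same closure $C$ in the algebra $V=F\otimes_\Q\R$. It is a convex cone containing $1$. Its invertible elements are dense in it, and each $\iota_x$ maps them into $C$. Let
\[ A=\{f\in V: fC\subseteq C\}. \]
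This is a convex cone, closed under multiplication and contained in $C$. It contains $\lambda_x/\lambda_y$, because $\iota_y\iota_x$ is multiplication by this element. Hence $A$ spans $V$ and has nonempty interior.

If $f\in A$ is invertible, then $f^{-1}\in A$, because $f^{-1}m=\iota_x(f\iota_x(m))$. Taking $f$ in the interior of $A$, we see that $A$ contains a neighborhood of $1$. Being closed under multiplication, it contains the whole identity component of $V^\times$.

So a totally positive $m\in F$ is an interior point of $C$. It therefore lies in a simplex with vertices in $M_x$. Its barycentric coordinates are rational, so $m\in M_x$.
\end{proof}

\begin{cor}\label{cor:trap}
Let $Q$ be a trapezoid or parallelogram with vertices in $K$, each of whose legs makes an angle $\alpha$, $\beta$ or $\gamma$ with the line of the base. If $\sigma(Q)$ is a convex, positively oriented quadrilateral for every $\sigma\in\Sigma$, then $T$ tiles $Q$.
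\end{cor}

\begin{proof}
Let $u$ be a base vector of $Q$ and $w$ a leg vector, directed so that $\im(w/u)>0$. When $Q$ is scaled to height $\im\tau$, this base has length $\im\tau/\im(w/u)\in F$. By hypothesis, this normalized length is totally positive, for each of the two bases.

Cut $Q$ parallel to its bases into $j$ strips of equal height. The normalized bases of a strip are $j$ times rational convex combinations of those of $Q$. So all their real conjugates are large when $j$ is large.

Relative to the base, a leg has one of the directions $x$ or $1-x$ with $x\in\{\alpha,\beta,\gamma\}$. Cutting a tile of full height from the end of a strip changes the direction of that leg from $x$ to $1-y$, or back, where $x,y$ are any two different labels. It subtracts $\lambda_z$ from one normalized base. At most three such cuts make the legs parallel. For large $j$, Proposition \ref{prop:par} applies to the parallelogram that remains.
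\end{proof}

Laczkovich \cite{L2} used dissections of $R_N$ into symmetric trapezoids to find infinitely many tiling triangles. We need such a dissection in which all conjugates of the pieces are convex.

\begin{proof}[Proof that the triangles in \textup{(a)} tile $R_N$]
Take $\tau=\xi\zeta$ or $\tau=-\xi\bar\zeta$, with $\xi$ totally positive. We have $\xi^2\in F$. If $\xi\notin F$, then $-\xi$ would be a conjugate of $\xi$. So $\xi\in F$ and $\zeta\in K$, and the assumption of this section holds. Each $\sigma\in\Sigma$ has $\sigma(\xi)>0$, and hence $\im\sigma(\zeta)>0$. The number $\kappa=\zeta+\bar\zeta$ satisfies $\sigma(\kappa)\leq\kappa<2$.

Choose an integer $b\geq2$ with $(2-\kappa)b>3$, and let $m=b^2$. For $1\leq j\leq m$ put
\[ Y_j=\min\bigl(2j,\ j+\lfloor(m-j)/b\rfloor\bigr),\qquad X_j=\#\{i:Y_i<j\}. \]
The $Y_j$ are positive and nondecreasing, and $Y_m=m$. So there is a lattice path from $(0,0)$ to $(m,m)$ whose $j$th horizontal step has ordinate $Y_j$ and whose $j$th vertical step has abscissa $X_j$.

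We claim that $X_j+Y_j>\kappa j$. This is clear if $Y_j=2j$. Otherwise $Y_j=j+D$ with $D=\lfloor(m-j)/b\rfloor<j$, which forces $j\geq b$. Since $D+3\leq2b$, we have $Y_i<j$ for all $i\leq j-D-3$. Thus $X_j+Y_j\geq2j-3>\kappa j$.

Let $Q_j$ be the trapezoid with vertices
\[ (j-1)\bar\zeta-Y_j,\qquad j\bar\zeta-Y_j,\qquad X_j-j\zeta,\qquad X_j-(j-1)\zeta. \]
Its legs make the angles $\theta$ and $\delta$ with the horizontal. Its bases are $X_j+Y_j-(j-1)\kappa$ and $X_j+Y_j-j\kappa$, and by the claim both remain positive under every $\sigma\in\Sigma$. By Corollary \ref{cor:trap}, $T$ tiles $Q_j$.

Let $\Gamma$ be the image of the lattice path under $(X,Y)\mapsto X-Y\zeta$. Then
\[ \sum_j\partial Q_j=\bar\zeta\,\Gamma+\bigl[m(\bar\zeta-1),\,m(1-\zeta)\bigr]-\Gamma, \]
because both sides are cycles with the same nonhorizontal part. Rotate this identity by all powers of $\zeta$ and add. The right side becomes the boundary of a regular $N$-gon. Comparing winding numbers, we see that the trapezoids $\zeta^iQ_j$ form a dissection of it.
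\end{proof}

\section{Circuits}

In this section, we develop moves that enlarge a closed path by adding tiles and trapezoids. The paths may cross themselves and the pieces may overlap. If the last path bounds a convex polygon, then winding numbers show that the pieces form a dissection of it.

We first work with one triangle, with arbitrary real angles $\alpha,\beta,\gamma$. The same symbols serve as letters.

\begin{defn}
Let $x_1\cdots x_n$ be a cyclic word in $\alpha,\beta,\gamma$. A \defi{pattern} for this word is a real sequence $(\psi_i)_{i\in\Z}$ with
\[ \psi_{i+1}-\psi_i\in\{1-x_i,\,-x_i\},\qquad \psi_{i+n}=\psi_i+2\rho, \]
where $\rho$ is an integer, the \defi{rotation number}. The $i$th turn is \defi{convex} in the first case and \defi{reflex} in the second. A \defi{circuit} with this pattern is a closed path with edges $e_1,\dots,e_n$ of positive length, where $e_j$ has direction $\exp(\pi\sqrt{-1}\,\psi_j)$. The pattern is \defi{tame} if $\rho\geq1$ and $\psi_j>\psi_i-1$ for all $i<j$.
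\end{defn}

Tameness is a polygonal form of Kaplan's close-to-convexity \cite{Kaplan}. For a tame pattern, the $i$th \defi{window} is the nonempty interval $(a_i,b_i)$, where
\[ a_i=\max_{j\leq i}\psi_j-1,\qquad b_i=\min_{j\geq i}\psi_j. \]
The number of reflex turns in a period is $\sum(1-x_i)-2\rho$, so it depends only on the word and on $\rho$.

To \defi{push} $e_i$ is to translate its line to the right of $e_i$, keeping the other lines fixed, while the length of $e_i$ stays positive. The neighboring edges may be reversed in the process. As a cycle, the path changes by the boundary of a positively oriented convex trapezoid, whose legs make the angles $x_{i-1}$ and $x_i$ with the line of its base.

\begin{lem}\label{lem:short}
Let $\psi$ be tame. Let $I$ be a block of consecutive indices such that the values of $\psi$ on $I$ and on its two neighbors lie in an interval of length less than $1$. Then any circuit with pattern $\psi$ can be pushed to one with the same pattern in which the edges in $I$ are arbitrarily short compared with all the others.
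\end{lem}

\begin{proof}
We construct a closed path $P$ with edge directions $\psi_i$, whose edges have length zero in $I$ and positive length elsewhere, and which has the origin at a distance $H_i>0$ to the left of its $i$th line. This suffices. Indeed, edge lengths are linear in the signed distances $h_i$ of the lines from the origin. Replacing $h_i$ by $h_i+tH_i$ moves every line to the right, fixes the lengths in $I$, and makes the others tend to infinity with $t$. For each $t$, this motion can be carried out by finitely many small pushes.

We look for the arguments $\phi_i$ of the vertices of $P$. They should satisfy
\[ \phi_{i-1},\phi_i\in(\psi_i-1,\psi_i),\qquad \phi_{i+n}=\phi_i+2\rho,\qquad \phi_{i-1}\leq\phi_i, \]
with equality in the last condition exactly for $i\in I+n\Z$. The solutions form a convex set $U$. To see that it is nonempty, give each group of coincident vertices $i,\dots,i'$ the midpoint of $(a_{i'+1},b_i)$. This interval is nonempty by tameness and the hypothesis on $I$. The midpoints are nondecreasing, and a small perturbation separates the groups.

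Given $\phi\in U$, the distances are determined up to scale by
\[ \frac{H_{i+1}}{H_i}=\frac{\sin\pi(\psi_{i+1}-\phi_i)}{\sin\pi(\psi_i-\phi_i)}. \]
The path closes up if the product $f(\phi)$ of these $n$ ratios is $1$.

Call $j$ a record if $\psi_j<\psi_l$ for all $l>j$. Records exist because $\psi_l\to\infty$. The next record after $j$ has value at most $\psi_{j+1}<\psi_j+1$. The values on $I+n\Z$ have gaps longer than $1$, so some record $j$ lies outside this set. Starting from $\phi\in U$, put $\phi_l^*=\max(\phi_l,\psi_j)$ for $j\leq l<j+n$, and extend periodically. The segment from $\phi$ to $\phi^*$ lies in $U$ except for its endpoint. At that endpoint the only sine that vanishes is the denominator $\sin\pi(\psi_j-\phi_j^*)$. So $f$ is unbounded on $U$. Reversing the order and the signs shows in the same way that $1/f$ is unbounded. Hence $f$ takes the value $1$.
\end{proof}

\begin{lem}\label{lem:move}
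Let $\psi$ be a tame pattern with a reflex turn. Call a pattern equivalent to $\psi$ if it is tame, is congruent to $\psi$ modulo $1$, and has the same word and rotation number.
\begin{enumerate}[\rm(a)]
\item A circuit with pattern $\psi$ can be pushed to one with any equivalent pattern.
\item For any index $j$ and nonempty open interval $J$, some equivalent pattern has a $j$th window that meets $J+\Z$.
\item If two consecutive turns are reflex, then a circuit with pattern $\psi$ can be pushed to one with a tame pattern of rotation number $\rho+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\psi'$ be equivalent to $\psi$. Adding an even integer, we may assume that $\psi'\geq\psi$. Suppose that $D=\{i:\psi_i<\psi'_i\}$ is nonempty. If $i\in D$, $l\notin D$ and $l\geq i-1$, then
\[ \psi_l=\psi'_l>\psi'_i-1\geq\psi_i. \]
Choose $i\in D$ whose value is less than the value at every later element of $D$. By the inequality just shown, $i$ is a record. If $\psi_{i-1}<\psi_i$, then $i-1$ is also a record in $D$. Since there is a reflex turn, stepping backwards leads to a record $i\in D$ with $\psi_{i-1}>\psi_i$.

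Adding $1$ to $\psi$ on $i+n\Z$ now gives an equivalent pattern closer to $\psi'$. To realize it, make $e_i$ short by Lemma \ref{lem:short}, and push $e_{i-1}$ until $e_i$ is reversed. Part (a) follows by induction.

(b) Follow these steps from $\psi$ to $\psi+1$. Only records are raised, so at each step the new $a_j$ is at most the old $b_j$. Hence the successive windows cover all but finitely many points of an interval of length greater than $1$.

(c) Let $e_i$ lie between the two reflex turns. By tameness, Lemma \ref{lem:short} applies to $I=\{i\}$, and we can reverse $e_i$ as in (a). Both turns increase by $1$, so the new pattern is tame.
\end{proof}

We now return to the setting of section 4. If $C$ is a circuit for $T$ with vertices in $K$, then for $\sigma\in\Sigma$ the path $\sigma(C)$ is a circuit with the same word for the triangle $(0,1,\sigma(\tau))$. We write $\rho_\sigma$ for its rotation number. When we argue at an embedding $\sigma$, letters stand for the angles of this conjugate triangle.

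\begin{defn}
A circuit $C$ with vertices in $K$ is \defi{good} if every $\sigma(C)$ has a tame pattern, and the winding number function of $C$ is almost everywhere a sum of indicator functions of tiles.
\end{defn}

For example, $\partial T$ is good, with all $\rho_\sigma=1$. A translation of one line by an element of $K$ is a \defi{simultaneous push} if it is a push at every $\sigma\in\Sigma$. By Corollary \ref{cor:trap}, it adds a sum of indicator functions of tiles to the winding number.

\begin{lem}\label{lem:transfer}
Let $C$ be good. For each $\sigma\in\Sigma$, suppose that $\sigma(C)$ can be pushed to a circuit $C_\sigma$ with a tame pattern. Then there is a good circuit $C'$ with the same word such that each $\sigma(C')$ is arbitrarily close to $C_\sigma$.
\end{lem}

\begin{proof}
Perform the given pushes one at a time. Accompany each by a very small push of the same edge at the other embeddings. The conditions involved are open, and $K$ is dense in $\C^\Sigma$, so we can approximate these by simultaneous pushes.
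\end{proof}

Thus we may apply Lemmas \ref{lem:short} and \ref{lem:move} at each embedding separately. It remains to change the word. A \defi{triple} is a string $yxz$ of three different letters.

Let $\psi$ be tame, and let $\phi$ be a generic point of its $i$th window. If we insert a triple $yxz$ at the edge $e_i$, we can replace $\psi_i$ by four values
\begin{equation}\label{eq:insert}
\psi_i,\ \psi',\ \psi'',\ \psi_i\in(\phi,\phi+1),\qquad \psi'\equiv\psi_i-y,\quad \psi''\equiv\psi_i+z\pmod1.
\end{equation}
The result is a tame pattern for the longer word, with the same rotation number.

\begin{lem}\label{lem:triple}
Let $C$ be good. Each of the following changes to its word is realized by a good circuit with the same rotation numbers:
\begin{enumerate}[\rm(a)]
\item inserting any triple at any position;
\item deleting a triple, provided that at each $\sigma$ the shorter word has a tame pattern with rotation number $\rho_\sigma$ and a reflex turn.
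\end{enumerate}
\end{lem}

\begin{proof}
(a) Take a very short segment inside $e_i$ whose ends divide $e_i$ in rational ratios. Attach a tile with base angles $y,z$ to its right side. At every $\sigma$, the edge $e_i$ is replaced by four edges with directions
\begin{equation}\label{eq:bump}
\psi_i,\quad\psi_i-y,\quad\psi_i+z,\quad\psi_i,
\end{equation}
and the middle two are short. Choose a generic $\phi$ in the $i$th window at $\sigma$. If $\phi>\psi_i-y$, reverse the second edge by pushing the first. If $\phi<\psi_i+z-1$, reverse the third by pushing the fourth. This gives the pattern \eqref{eq:insert}. The pushes are made simultaneous as in Lemma \ref{lem:transfer}.

(b) Let the triple $yxz$ sit at the $i$th edge of the shorter word. At each $\sigma$, add a constant to the given pattern so that it agrees modulo $1$ with the directions of $\sigma(C)$. By Lemma \ref{lem:move}(b), we may assume that its $i$th window meets $(\psi_i+z-1,\psi_i-y)$. Inserting \eqref{eq:bump} then gives a tame pattern for the longer word.

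By Lemmas \ref{lem:move}(a), \ref{lem:short} and \ref{lem:transfer}, we may assume that each $\sigma(C)$ has this pattern and that the two middle edges are very short. Translate the lines of the first and fourth edges to the vertex between the middle edges. These are simultaneous pushes. The middle edges shrink to a point and the other two merge, as required.
\end{proof}

The last move creates a vertex of a given type. Its cost is exactly the term that appears in Theorem \ref{thm:ram}.

\begin{lem}\label{lem:fan}
Let $x_1,\dots,x_t$ be letters whose sum is an integer, and let $s_\sigma$ be their sum at $\sigma$. Let $C$ be good. Suppose that its word contains more than $\max\rho_\sigma$ disjoint triples, one of which is $yx_1z$. Then there is a good circuit in whose word this letter $x_1$ is replaced by $y_tz_t\cdots y_2z_2$, where each $y_jx_jz_j$ is a triple, and whose rotation numbers are $\rho_\sigma+\lceil s_\sigma/2\rceil-1$.
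\end{lem}

\begin{proof}
We first choose a pattern at each $\sigma$. Let $\psi$ be the direction of the edge before $y$, and take a generic $\phi\in(\psi+z-1,\psi-y)$. Select $\rho_\sigma$ of the disjoint triples, including $yx_1z$, and make all their turns convex. Each selected triple then raises the direction by $2$. Between selected triples, take all directions in a single interval $(\phi+2j,\phi+2j+1)$, where $j$ increases by $1$ after each selected triple.

This pattern is tame, has rotation number $\rho_\sigma$, and has a reflex turn in any unselected triple. By Lemmas \ref{lem:move}(a) and \ref{lem:transfer}, we may assume that $\sigma(C)$ has it. The edges entering and leaving the vertex $v$ labelled $x_1$ have directions
\[ u=\psi+1-y,\qquad u'=\psi+1+z. \]
Both lie in $(\phi+1,\phi+2)$. So all earlier directions are less than $u$, and all later ones are greater than $u'$.

Now attach tiles $T_2,\dots,T_t$ clockwise around $v$, where $T_j$ has angle $x_j$ at $v$. One side of $T_2$ is a small rational fraction of the outgoing edge, and one side of $T_{j+1}$ is a small rational fraction of the free side of $T_j$ at $v$. Let $y_j$ be the angle of $T_j$ at the far end of its free side. The same description holds at every $\sigma$.

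Put $w_j=u'-x_2-\dots-x_j$, so that $w_1=u'$ and $w_t=u+1-s_\sigma$. After reaching $v$, the new path has directions
\[ w_t,\quad w_{t-1}+z_t,\quad w_{t-1},\quad\dots,\quad w_1+z_2,\quad w_1. \]
The sum $s_\sigma$ is an integer, so the first of these edges lies on the line of the much longer incoming edge. We merge the two. To obtain a pattern, we add $c=2(\lceil s_\sigma/2\rceil-1)$ to the subsequent directions; note that $w_t+c$ is $u$ or $u-1$. The rotation number increases by $c/2$.

The new directions all exceed $u-1$. Since $w_t<\dots<w_1=u'$ and $z_j<1$, none of them exceeds a later direction by $1$ or more. So the pattern is tame.
\end{proof}

\section{The sporadic triangles}

In this final section, we prove a converse to Theorem \ref{thm:ram} and apply it to the ten triangles in (c).

\begin{prop}\label{prop:crit}
Let $T$ be rational, with $\alpha=1/2-1/N$. Suppose given a finite list of types $(p,q,r)$, each with $s\in\{1,2\}$, whose sum is $(0,2N,2N)$. Suppose that for every admissible $k$ we have $\alpha_k+\beta_k+\gamma_k=1$, and that the list satisfies \eqref{eq:ram}. Then $T$ tiles $R_N$.
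\end{prop}

\begin{proof}
By \eqref{eq:tau}, the field $K$ is cyclotomic and contains $\zeta=-e^{-2\pi i\alpha}$. For any unit $k$, the sum $\alpha_k+\beta_k+\gamma_k$ is $1$ or $2$ according as $\im\sigma_k(\tau)$ is positive or negative. So $\Sigma$ consists of the $\sigma_k$ with $k$ admissible.

\emph{Step 1: the rotation numbers.} Start with $\partial T$ and insert many triples of each kind. Apply Lemma \ref{lem:fan} once for each type on the list. By \eqref{eq:ram}, the rotation number at $\sigma_k$ is now at most $k_0$. Each unused triple adds three to the number of turns and two to the number of reflex turns. So if there are enough of them, more than half of all turns are reflex whenever the rotation number is at most $k_0$. By Lemma \ref{lem:move}(c), we can therefore raise it to exactly $k_0$.

\emph{Step 2: the word.} Modulo $(1,1,1)$, the letter counts of our word are
\[ -(0,2N,2N)\equiv(2N,0,0). \]
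The monoid on $\alpha,\beta,\gamma$ in which all six triples equal $1$ is a group, since each letter is invertible. It is abelian, since $xz=y^{-1}=zx$. So it is $\Z^3/\Z(1,1,1)$, and our word can be changed to $\alpha^{2N}$ by inserting and deleting triples. A deletion followed by an insertion can be performed in the opposite order, so we may do all insertions first.

At $\sigma_k$ we have $\alpha_k=1/2-k_0/N$, and the word $\alpha^{2N}$ has the tame pattern
\begin{equation}\label{eq:final}
\psi_{2j}=\psi_0+2jk_0/N,\qquad \psi_{2j+1}=\psi_{2j}-\alpha_k.
\end{equation}
It has rotation number $k_0$ and $N$ reflex turns. Every word met during the deletions arises from $\alpha^{2N}$ by insertions. By \eqref{eq:insert}, it satisfies the hypothesis of Lemma \ref{lem:triple}(b). So we obtain a good circuit with word $\alpha^{2N}$, and we may assume that it has the pattern \eqref{eq:final} at each $\sigma_k$.

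\emph{Step 3: the shape.} Let $u\in K$ be the vector $e_0$. Let $R$ be the regular polygon with vertices $v_j=\zeta^ju/(\zeta-1)$ and sides $\zeta^ju$. The line of $e_{2j}$ is the line of the $j$th side of $R$, scaled by some $h_j\in F$. The line of $e_{2j+1}$ is parallel to the radius through $v_{j+1}$. As vectors,
\[ e_{2j}=(h_j+c_j)\zeta^ju,\qquad e_{2j+1}=(h_{j+1}-h_j+c_j')v_{j+1}, \]
where $c_j,c_j'\in F$ depend only on the odd lines, and vanish when these all pass through $0$. By \eqref{eq:final}, $h_j+c_j$ is totally positive. So adding a totally positive element to $h_j$ is a simultaneous push.

Suppose that the line of $e_{2j+1}$ misses $0$. Increase all the $h_i$ so that they are large at every $\sigma$, and so that $\sigma(h_{j+1}-h_j)$ is large in absolute value. Choose its sign so that $0$ lies to the right of $\sigma(e_{2j+1})$. Translating this line to $0$ is then a simultaneous push, and it reverses no even edge at any $\sigma$.

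In this way we move all the odd lines to $0$. Finally, we increase every $h_j$ to the same large integer $H$. The odd edges shrink to points, and the path becomes the boundary of $HR$. Its winding number function is the indicator function of $HR$, and it is also a sum of indicator functions of tiles. So these tiles form a dissection of $HR$.
\end{proof}

\begin{proof}[Proof of the main theorem, ``if'']
Case (a) was proved in section 4, and case (b) is the dissection into $2N$ right triangles. For (c) we use Proposition \ref{prop:crit}.

The table gives each triangle together with a list consisting of two types, with their multiplicities. For each class of admissible $k$ other than $1$, it shows the numerators of $(\alpha_k,\beta_k,\gamma_k)$, the values of $s_k$ on the two types, and the inequality \eqref{eq:ram}. For $k=1$ both sides of \eqref{eq:ram} vanish.
\[
\begin{array}{c|c|l|c|c|c|c}
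N&(\alpha,\beta,\gamma)&\text{list}&k&\text{conjugate}&s_k&\eqref{eq:ram}\\ \hline\hline
4&(2,1,5)/8&2(0,3,1),\ 2(0,1,3)&5&(2,5,1)&2,1&0\leq0\\ \hline
4&(3,1,8)/12&2(0,4,1),\ 2(0,0,3)&5&(3,5,4)&2,1&0\leq0\\ \hline
4&(3,4,5)/12&2(0,3,0),\ 2(0,1,4)&5&(3,8,1)&2,1&0\leq0\\ \hline
9&(7,5,6)/18&3(0,6,1),\ 5(0,0,3)&11&(5,1,12)&1,2&0\leq1\\
&&&13&(1,11,6)&4,1&3\leq3\\ \hline
12&(5,3,4)/12&6(0,4,0),\ 8(0,0,3)&5&(1,3,8)&1,2&0\leq4\\ \hline
14&(6,3,5)/14&8(0,3,1),\ 4(0,1,5)&3&(4,9,1)&2,1&0\leq2\\
&&&5&(2,1,11)&1,4&4\leq4\\ \hline
18&(4,2,3)/9&12(0,3,1),\ 8(0,0,3)&5&(2,1,6)&1,2&0\leq4\\
&&&7&(1,5,3)&2,1&0\leq6\\ \hline
20&(9,3,8)/20&10(0,4,1),\ 6(0,0,5)&3&(7,9,4)&2,1&0\leq2\\
&&&7&(3,1,16)&1,4&6\leq6\\
&&&9&(1,7,12)&2,3&6\leq8\\ \hline
24&(11,5,8)/24&6(0,8,1),\ 14(0,0,3)&5&(7,1,16)&1,2&0\leq4\\
&&&7&(5,11,8)&4,1&6\leq6\\
&&&11&(1,7,16)&3,2&6\leq10\\ \hline
30&(7,3,5)/15&12(0,5,0),\ 20(0,0,3)&7&(4,6,5)&2,1&0\leq6\\
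&&&11&(2,3,10)&1,2&0\leq10\\
&&&13&(1,9,5)&3,1&12\leq12
\end{array}
\]
Each list sums to $(0,2N,2N)$, and in each row the three conjugate numerators sum to the denominator. So Proposition \ref{prop:crit} applies in all ten cases.
\end{proof}

\end{document}
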